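\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TBV}{T_{\BV}}
\newcommand{\Ts}{T_{\mathrm{strong}}}
\newcommand{\Evol}{E_{\mathrm{volume}}}

\begin{document}

\title[A short construction of gradient flow calibrations]
{Weak-strong uniqueness for planar multiphase mean curvature flow:
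A short construction of gradient flow calibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fischer, Hensel, Laux,
and Simon that $\BV$ solutions of planar multiphase mean curvature flow are
unique and stable for as long as a classical solution exists. Like theirs, the
proof rests on a gradient flow calibration, and the simplification lies in its
construction. At a triple junction, the three extended normals are read off
from one rotating triangle whose side lengths are prescribed by the distances
to the three interfaces. Local fields with these prescribed lengths can be
glued by an arbitrary partition of unity, and the remaining differential
inequalities need only be checked on the network itself.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weak formulations of interface motion are designed to continue an evolution
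past its singular times. In exchange, they may admit spurious solutions even
while the interface is still smooth: a Brakke flow \cite{Brakke}, for instance,
is allowed to vanish at any moment. A weak-strong uniqueness principle rules out
such behavior. For $\BV$ solutions of multiphase mean curvature flow in the
plane, this principle was established by Fischer, Hensel, Laux, and Simon
\cite[Theorem~1]{FHLS}, together with a stability estimate.

In this paper we reprove their theorem, for any number of phases and all
admissible surface tensions, with the same estimates. We keep their notion of a
gradient flow calibration and their relative entropy. We replace the
construction of the calibration and of the accompanying weights, which fills
Sections~5--8 of \cite{FHLS} and is the bulk of their proof. No result of
\cite{FHLS} is used.

\subsection{Multiphase mean curvature flow}
The flow is the gradient flow of the weighted length of the interfaces of a
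partition, and goes back to Mullins' model of grain growth \cite{Mullins}.
Each interface moves by its curvature, and the surface tensions balance at
triple junctions. Classical solutions exist for a short time \cite{BR}; see
\cite{MNPS} for their singularities. The $\BV$ formulation originates in
\cite{LS}. In the multiphase case it is obtained, under an assumption of energy
convergence, from the thresholding scheme \cite{LO} and from the Allen--Cahn
system \cite{LSi}.

\subsection{Known uniqueness results}
With two phases, the comparison principle leads to the uniqueness theory of
\cite{CGG,ES}. With more phases no such principle is available, and
\cite{FHLS} instead compares the two solutions through a time-dependent version
of the paired calibrations of Lawlor and Morgan \cite{LM}. An exposition of the
two-phase case is given in \cite{Laux}. The method has been extended to double
bubbles in space \cite{HL}, to boundary contact \cite{HM}, to convergence rates
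for the Allen--Cahn system \cite{FM}, and past circular topology changes
\cite{FHMM}. Static counterparts for straight networks are found in
\cite{FHLS2,PP}.

\subsection{The construction of gradient flow calibrations}
A calibration extends the normal of each interface to a field $\xi_{i,j}$ whose
length falls off quadratically with the distance to that interface. In
\cite{FHLS}, the local extensions of the normals have length one, and the decay
is produced by the partition of unity that glues them. This partition must then
be adapted to six wedges at each junction, decay at the right rate, and be
approximately transported. The local fields must satisfy compatibility
estimates, and the differential inequalities are propagated through every
interpolation. The construction in \cite{HL} has the same architecture.

Our construction rests on three observations, which to our knowledge have not
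been used for this purpose.
\begin{itemize}
\item The decay can be built into the local fields, \emph{exactly}: we arrange
$|\xi_{i,j}|^2=1-\dist^2(\cdot,\bar I_{i,j})$. This is possible at a junction
because the three side lengths of a triangle can be varied independently.
\item Such fields can be glued by \emph{any} smooth partition of unity, thanks
to the identity for the variance of a convex combination.
\item The glued fields have Lipschitz derivatives. The two first-order
inequalities of a calibration therefore reduce to identities on the network,
and these hold automatically.
\end{itemize}

Several ingredients do come from \cite{FHLS}: generating the three fields at a
junction by a common rotation, correcting this rotation by the tangential
velocity of the junction, choosing a velocity field with skew-symmetric
gradient there, interpolating in the angular variable, and treating absent
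phases by projecting the simplex of surface tensions. Section~\ref{sec:stab}
is their stability argument with the terms grouped differently.
Lemma~\ref{lem:cone} is an elementary instance of Whitney's extension method
\cite{Whitney}, and the regularity in Lemma~\ref{lem:dist} is familiar from
Federer's sets of positive reach \cite{Federer}. We do not pursue the additional
pointwise properties of \cite[Remark~7]{FHLS} or the scaling of constants with
a localization radius; neither is part of the theorem.

\section{Main results}

\subsection{Weak-strong uniqueness principle}
The solution concepts are recalled in Subsection~\ref{sec:defs}. Bars refer to
the strong solution, $I_{i,j}$ is the interface between phases $i$ and $j$, and
$n_{i,j}$ is its normal pointing into phase $j$. Given fields $\xi_{i,j}$ and
weights $\vartheta_i$, the two solutions are compared by
\begin{align*}
E[\chi|\xi](t)&:=\sum_{i\neq j}\sigma_{i,j}\int_{I_{i,j}(t)}
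(1-\xi_{i,j}\cdot n_{i,j})\dd\cH^1,\\
\Evol[\chi|\bar\chi](t)&:=\sum_{i}\int_{\R^2}
|\chi_i-\bar\chi_i|\,|\vartheta_i|\dd x.
\end{align*}

\begin{theorem}[Weak-strong uniqueness and stability]\label{thm:main}
Let $P\geq2$ and let $\sigma$ be admissible. Consider a $\BV$ solution $\chi$ on
$[0,\TBV)$ and a strong solution $\bar\chi$ on $[0,\Ts)$ of planar multiphase
mean curvature flow, with $\Ts\leq\TBV$. If their initial data agree, then
$\chi(\cdot,t)=\bar\chi(\cdot,t)$ a.e.\ for almost every $t<\Ts$.

Moreover, for each $T\in(0,\Ts)$ the strong solution has a gradient flow
calibration $(\xi,B)$ and transported weights $\vartheta$ on $[0,T]$. For every
such $(\xi,B,\vartheta)$ there is a constant $C$, independent of $\chi$, such
that for arbitrary initial data and almost every $t\in[0,T]$
\begin{align}
E[\chi|\xi](t)&\leq e^{Ct}E[\chi|\xi](0),\label{eq:main1}\\
\Evol[\chi|\bar\chi](t)&\leq
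e^{Ct}\big(\Evol[\chi|\bar\chi](0)+E[\chi|\xi](0)\big).\label{eq:main2}
\end{align}
\end{theorem}

\begin{proof}
The fields exist by Theorem~\ref{thm:cal} and Lemma~\ref{lem:weights}, and the
estimates are Proposition~\ref{prop:stab}. For equal initial data both
functionals vanish at $t=0$. Then \eqref{eq:main2} gives $\chi=\bar\chi$,
because $\vartheta_i(\cdot,t)\neq0$ a.e.
\end{proof}

Our calibration and weights, and hence our $C$, depend only on $\sigma$,
$\bar\chi$ and $T$. Since the estimates hold for every choice, they also hold
for the particular fields with which \cite[Theorem~1]{FHLS} is stated.

\subsection{Calibrations and conditional stability}
Fix a strong solution and $T\in(0,\Ts)$. We regard $\bar I_{i,j}$ as a subset of
$\R^2\times[0,T]$ and write
\[
d_{i,j}(x,t):=\min\{\dist(x,\bar I_{i,j}(t)),1\},\qquad
D_t:=\partial_t+B\cdot\nabla ,
\]
with $d_{i,j}=1$ if the interface is empty. The next two definitions are those
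of \cite[Definitions~2 and~4]{FHLS}.

\begin{definition}[Gradient flow calibration]\label{def:cal}
Let $\xi_1,\dots,\xi_P,B\colon\R^2\times[0,T]\to\R^2$ have compact support, with
$\xi_i\in C^1$ and with $B$, $\nabla B$ continuous. They form a \emph{gradient
flow calibration} if there are $c,C>0$ such that, for all $i\neq j$, the field
$\xi_{i,j}:=(\xi_i-\xi_j)/\sigma_{i,j}$ equals $\bar n_{i,j}$ on $\bar I_{i,j}$
and
\begin{subequations}
\begin{align}
|\xi_{i,j}|&\leq1-c\,d_{i,j}^2,\label{eq:short}\\
\big|D_t|\xi_{i,j}|^2\big|&\leq C d_{i,j}^2,\label{eq:length}\\
\big|D_t\xi_{i,j}+(\nabla B)^{\mathsf T}\xi_{i,j}\big|&\leq C d_{i,j},
\label{eq:transport}\\
\big|\nabla\cdot\xi_{i,j}+B\cdot\xi_{i,j}\big|&\leq C d_{i,j}.\label{eq:mcf}
\end{align}
\end{subequations}
\end{definition}

\begin{definition}[Transported weights]\label{def:weights}
Functions $\vartheta_i\in(W^{1,1}\cap W^{1,\infty})(\R^2\times[0,T];[-1,1])$ are
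\emph{transported weights} for $B$ if $\vartheta_i(\cdot,t)$ is negative in
$\bar\Omega_i(t)$, zero on $\partial\bar\Omega_i(t)$ and positive elsewhere, and
$|D_t\vartheta_i|\leq C|\vartheta_i|$ a.e.
\end{definition}

\begin{proposition}\label{prop:stab}
Given a gradient flow calibration and transported weights, there is $C$ such
that every $\BV$ solution with $\TBV>T$ satisfies \eqref{eq:main1} and
\eqref{eq:main2} for almost every $t\in[0,T]$.
\end{proposition}

\subsection{Existence of calibrations and weights}

\begin{theorem}\label{thm:cal}
Every strong solution has a gradient flow calibration on $[0,T]$.
\end{theorem}

\begin{lemma}\label{lem:weights}
There are transported weights for the field $B$ constructed in
Theorem~\ref{thm:cal}.
\end{lemma}

\subsection{Basic definitions}\label{sec:defs}
We write $(\nabla B)v=(v\cdot\nabla)B$. The rotation by the angle $\theta$ is
$R_\theta$, and $J:=R_{\pi/2}$.

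\begin{definition}[Admissible surface tensions]
The matrix $\sigma$ is \emph{admissible} if $\sigma_{i,j}=|q_i-q_j|$ for some
affinely independent points $q_1,\dots,q_P\in\R^{P-1}$. We fix such points and
set $e_{i,j}:=(q_i-q_j)/\sigma_{i,j}$.
\end{definition}

Let $\chi_i$ be the indicator functions of a partition of $\R^2$ into sets
$\Omega_i$ of finite perimeter, and let
$I_{i,j}:=\partial^*\Omega_i\cap\partial^*\Omega_j$. Up to $\cH^1$-null sets,
$\partial^*\Omega_i$ is the disjoint union of the $I_{i,j}$, $j\neq i$, and
$n_{j,i}=-n_{i,j}$ \cite[Section~4.4]{AFP}. For a family $f=(f_{i,j})$ we
abbreviate
\[
\langle f\rangle:=\sum_{i\neq j}\sigma_{i,j}\int_{I_{i,j}}f_{i,j}\dd\cH^1 ,
\]
and we omit the indices inside such brackets. Thus $\langle1\rangle$ is the
energy, and $E[\chi|\xi]=\langle1-\xi\cdot n\rangle$.

\begin{definition}[$\BV$ solution, {\cite[Definition~13]{FHLS}}]
A measurable family of partitions $\chi(\cdot,t)$, $t\in[0,\TBV)$, with
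essentially bounded energy is a \emph{$\BV$ solution} with finite-energy initial
datum $\chi(\cdot,0)$ if the following holds. There are velocities
$V_i\in L^2(|\nabla\chi_i|\dd t)$ with $V_{i,j}:=V_i=-V_j$ on $I_{i,j}$ such
that, for almost every $t$ and all smooth $\varphi$ and $B$ with compact support
in $\R^2\times[0,\TBV)$,
\begin{subequations}
\begin{gather}
\int\chi_i\varphi\dd x\,\Big|_0^t
=\int_0^t\Big(\int V_i\varphi\dd|\nabla\chi_i|
+\int\chi_i\,\partial_t\varphi\dd x\Big)\dd t',\label{eq:bv1}\\
\int_0^t\big\langle V\,B\cdot n+\nabla\cdot B-n\cdot(\nabla B)n\big\rangle
\dd t'=0,\label{eq:bv2}\\
\langle1\rangle\Big|_0^t\leq-\int_0^t\langle V^2\rangle\dd t'.\label{eq:bv3}
\end{gather}
\end{subequations}
\end{definition}

\begin{definition}[Strong solution]\label{def:strong}
A family of partitions of $\R^2$ into open sets $\bar\Omega_i(t)$,
$t\in[0,\Ts)$, with interfaces
$\bar I_{i,j}(t):=\partial\bar\Omega_i(t)\cap\partial\bar\Omega_j(t)$ is a
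\emph{strong solution} if the following holds on every $[0,T]$, $T<\Ts$.
\begin{itemize}
\item[i)] Each $\bar I_{i,j}(t)$ is a disjoint union of finitely many
\emph{edges} $\gamma(S,t)$. Here $S$ is $[0,1]$ or a circle, $\gamma(\cdot,t)$
is an embedding, and $\partial_t^l\partial_u^k\gamma(u,t)$ is continuous for
$l\leq1$, $k\leq3$.
\item[ii)] Edges meet only at endpoints. Each endpoint $p(t)$ is shared, at all
times, by exactly three edges. They belong to $\bar I_{i,j}$, $\bar I_{j,k}$,
$\bar I_{k,i}$ for some distinct $i,j,k$, and
\begin{equation}\label{eq:herring}
\sigma_{i,j}\bar n_{i,j}+\sigma_{j,k}\bar n_{j,k}+\sigma_{k,i}\bar n_{k,i}=0
\quad\text{at }p(t).
\end{equation}
\item[iii)] The phases move with their boundaries
$\partial\bar\Omega_i(t)=\bigcup_{j\neq i}\bar I_{i,j}(t)$, that is,
$\bar\chi_i$ is locally constant in space-time off
$\bigcup_{j\neq i}\bar I_{i,j}$.
\item[iv)] Each edge moves by curvature:
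$\partial_t\gamma\cdot\bar n_{i,j}=-\nabla^{\mathrm{tan}}\cdot\bar n_{i,j}$.
\end{itemize}
\end{definition}

The strong solutions of \cite[Definitions~14--16]{FHLS} have these properties.
We do not need the $C^5$ regularity or the higher-order compatibility conditions
that are listed there in addition. Note that the three vectors in
\eqref{eq:herring} are the sides of a triangle congruent to $q_iq_jq_k$. In
particular, the normals at a junction are pairwise non-parallel.

\subsection{Structure of the paper}
After an overview in Section~\ref{sec:outline}, we prove
Proposition~\ref{prop:stab} in Section~\ref{sec:stab}.
Sections~\ref{sec:edge} and~\ref{sec:junction} provide local calibrations near a
point of an edge and near a junction. Section~\ref{sec:network} glues them and
proves Theorem~\ref{thm:cal}, and Section~\ref{sec:weights} proves
Lemma~\ref{lem:weights}.

\section{Outline of the strategy}\label{sec:outline}

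We look for $\xi_i=Aq_i$ with a single matrix field $A$, so that
$\xi_{i,j}=Ae_{i,j}$. Far from the network, $A=0$ will do. Near an edge of
$\bar I_{1,2}$ with signed distance $s$, we project onto the direction $e_{1,2}$
and send this vector to $(1-d_{1,2}^2)^{1/2}\nabla s$.

Near a junction of the phases $1,2,3$, we project onto the plane of the triangle
$q_1q_2q_3$. We then deform this triangle so that its sides have lengths
$\sigma_{i,j}(1-d_{i,j}^2)^{1/2}$, and rotate it by an angle $\theta(x,t)$.
Along each of the three edges, $\theta$ is dictated by the requirement
$\xi_{i,j}=\bar n_{i,j}$. These three prescriptions admit a common extension
with Lipschitz gradient. Indeed, their values agree at the junction by
\eqref{eq:herring}, and their tangential derivatives are components of one
vector, $-J\dot p$, by the law of motion.

\section{Stability of calibrated flows}\label{sec:stab}

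\begin{proof}[Proof of Proposition~\ref{prop:stab}]
We write $E:=E[\chi|\xi]$, $F:=\Evol[\chi|\bar\chi]$ and
$w_{i,j}:=V_{i,j}-B\cdot n_{i,j}$. All statements hold for almost every $t$. By
\eqref{eq:short}, both $|n-\xi|^2$ and $2c\,d^2$ are at most
$2(1-\xi\cdot n)$, so
\begin{equation}\label{eq:coercive}
\langle|n-\xi|^2+d^2\rangle\leq CE .
\end{equation}

\emph{Step 1: The interface error.}
For $Z_i\in C^1_c(\R^2;\R^2)$ and $Z_{i,j}:=(Z_i-Z_j)/\sigma_{i,j}$, the
Gauss--Green formula gives
\begin{equation}\label{eq:gauss}
\langle Z\cdot n\rangle=2\sum_i\int\chi_i\,\nabla\cdot Z_i\dd x .
\end{equation}
Suppose for the moment that $\xi_i$ and $B$ are smooth. Using \eqref{eq:gauss}
for $\xi_i$ and for $\partial_t\xi_i$, and \eqref{eq:bv1} with
$\varphi=\nabla\cdot\xi_i$, we find
\begin{equation}\label{eq:id1}
\langle\xi\cdot n\rangle\Big|_0^t
=\int_0^t\langle V\,\nabla\cdot\xi+n\cdot\partial_t\xi\rangle\dd t'.
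\end{equation}
The fields $Z_i=\nabla\cdot(B\otimes\xi_i-\xi_i\otimes B)$ are divergence-free,
so \eqref{eq:gauss} also yields
\begin{equation}\label{eq:id2}
\big\langle(\nabla\cdot\xi)\,B\cdot n+n\cdot(\nabla B)\xi
-(\nabla\cdot B)\,\xi\cdot n-n\cdot(B\cdot\nabla)\xi\big\rangle=0 .
\end{equation}
By approximation, \eqref{eq:bv2}, \eqref{eq:id1} and \eqref{eq:id2} remain true
with the regularity of Definition~\ref{def:cal}. Subtract \eqref{eq:id1} from
\eqref{eq:bv3}, and add the vanishing quantities \eqref{eq:bv2} and
\eqref{eq:id2} on the right. The result is
\[
E\Big|_0^t\leq\int_0^t\big\langle-(V+\nabla\cdot\xi)\,w
+(1-\xi\cdot n)\nabla\cdot B
-n\cdot(\nabla B)(n-\xi)-n\cdot D_t\xi\big\rangle\dd t'.
\]
By \eqref{eq:mcf}, the first term satisfies
\[
-(V+\nabla\cdot\xi)\,w=-w^2-(\nabla\cdot\xi+B\cdot n)\,w
\leq-\tfrac12w^2+C\big(d^2+|n-\xi|^2\big).
\]
The second term contributes at most $CE$. The last two terms add up to
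\[
-(n-\xi)\cdot(\nabla B)(n-\xi)
-(n-\xi)\cdot\big(D_t\xi+(\nabla B)^{\mathsf T}\xi\big)-\tfrac12D_t|\xi|^2 ,
\]
which is at most $C(d^2+|n-\xi|^2)$ by \eqref{eq:length} and
\eqref{eq:transport}. With \eqref{eq:coercive} we obtain
\begin{equation}\label{eq:E}
E(t)+\frac12\int_0^t\langle w^2\rangle\dd t'\leq E(0)+C\int_0^tE\dd t',
\end{equation}
and Gronwall's lemma gives \eqref{eq:main1}.

\emph{Step 2: The bulk error.}
The sign of the weights shows that
$F=\sum_i\int(\chi_i-\bar\chi_i)\vartheta_i\dd x$ and
$\bar\chi_i\vartheta_i=\min\{\vartheta_i,0\}$. By the chain rule, the latter
function has time derivative $\bar\chi_i\partial_t\vartheta_i$, and
$\int\bar\chi_i\nabla\cdot(\vartheta_iB)\dd x=0$. The Gauss--Green formula for
$\Omega_i$ therefore reads
\[
\int(\chi_i-\bar\chi_i)\,\nabla\cdot(\vartheta_iB)\dd x
=\sum_{j\neq i}\int_{I_{i,j}}\vartheta_i\,B\cdot n_{i,j}\dd\cH^1 .
\]
After cutting off and mollifying, we may take $\varphi=\vartheta_i$ in
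\eqref{eq:bv1}. Together with the last identity this gives
\[
F\Big|_0^t=\int_0^t\Big(\sum_{i\neq j}\int_{I_{i,j}}\vartheta_iw_{i,j}\dd\cH^1
+\sum_i\int(\chi_i-\bar\chi_i)(D_t\vartheta_i+\vartheta_i\nabla\cdot B)\dd x
\Big)\dd t'.
\]
Since $\vartheta_i$ is bounded, Lipschitz, and zero on $\bar I_{i,j}$, we have
$|\vartheta_i|\leq Cd_{i,j}$. By Young's inequality and \eqref{eq:coercive}, the
integrand is at most $\frac12\langle w^2\rangle+C(E+F)$. We add \eqref{eq:E} and
apply Gronwall's lemma to $E+F$ to obtain \eqref{eq:main2}.
\end{proof}

\section{Gradient flow calibrations at a smooth interface}\label{sec:edge}

For a relatively open set $U\subset\R^2\times[0,T]$, let $\cL(U)$ consist of the
continuous functions that, near each point, are Lipschitz in $x$ with a constant
independent of $t$. Let
\[
\cY(U):=\{f: f,\nabla f\in\cL(U)\},\qquad
\cX(U):=\{f\in C^1(U):\nabla f,\partial_tf\in\cL(U)\}.
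\]
We use the same symbols for vector- and matrix-valued maps. All three classes
are closed under sums, products and composition with smooth functions.
Comparing with a nearest point of the interface shows:
\begin{equation}\label{eq:vanish}
\begin{gathered}
\text{if $f\in\cL(U)$ vanishes on $\bar I_{i,j}\cap U$,}\\
\text{then $|f|\leq Cd_{i,j}$ on each compact subset of $U$.}
\end{gathered}
\end{equation}

\subsection{Distance functions}
Consider an edge $\gamma$ of $\bar I_{i,j}$, with space-time trace $\Gamma$ and
normal $\bar n(u,t)$. If it has endpoints, prolong it slightly by its Taylor
polynomials of degree three in $u$. This preserves its regularity and
embeddedness. By the inverse function theorem, the equation
$x=\gamma(u,t)+s\,\bar n(u,t)$ defines $C^1$ functions $u(x,t)$ and $s(x,t)$ near
$\Gamma$, with two continuous derivatives in $x$. Differentiating the equation
and multiplying by $\bar n$ gives
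\[
\nabla s=\bar n(u,t),\qquad\partial_ts=-(\bar n\cdot\partial_t\gamma)(u,t).
\]
So $\nabla s$ and $\partial_ts$ also have two continuous derivatives in $x$, and
hence
\[
s,\nabla s\in\cX,\qquad\partial_ts\in\cY,\qquad\nabla^2s\in C^1 .
\]
The identity $|\nabla s|=1$ and the law of motion yield
\begin{equation}\label{eq:s}
\nabla^2s=\Delta s\;J\nabla s\otimes J\nabla s,
\qquad\text{and}\qquad\partial_ts=\Delta s\ \text{ on }\Gamma .
\end{equation}

We say that $B\in\cY(U)$ \emph{transports the network} if, for each edge,
$D_ts=0$ in a neighborhood of every point of $\Gamma\cap U$ that is not an
endpoint. By continuity, $B-\partial_t\gamma$ is then tangent to the edge, up to
and including the endpoints. At a junction $p(t)$, the vector $B-\dot p$ is
tangent to three non-parallel edges, so $B=\dot p$ there. Moreover, $(B,1)$ is
tangent to $\Gamma$, so that
\begin{equation}\label{eq:tangent}
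\text{if $f\in C^1(U)$ vanishes on $\Gamma\cap U$, then so does $D_tf$.}
\end{equation}

\begin{lemma}\label{lem:dist}
There is $r_0\in(0,1)$ such that $d_{i,j}^2\in\cX(\{d_{i,j}<r_0\})$ for all
$i\neq j$. If $B\in\cY(\R^2\times[0,T])$ transports the network, then
$|D_td_{i,j}^2|\leq Cd_{i,j}^2$ on $\{d_{i,j}<r_0\}$.
\end{lemma}

\begin{proof}
For small $r_0$, on each component of $\{d_{i,j}<r_0\}$ we have
$d_{i,j}^2=\min_{v\in S}|x-\gamma(v,t)|^2$ for a single edge $\gamma$. The
function $v\mapsto|x-\gamma(v,t)|^2$ is strictly convex on an interval around
its critical point $u(x,t)$, and exceeds $r_0^2$ outside this interval. Its
unique minimizer on $S$ is therefore the point $u^*$ of $S$ closest to $u(x,t)$,
and $u^*\in\cL$. A minimum of a $C^1$ family with a unique, continuous minimizer
is $C^1$, and is differentiated by freezing the minimizer. With
$y:=\gamma(u^*,t)$ we get
\[
\nabla d_{i,j}^2=2(x-y),\qquad
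\partial_td_{i,j}^2=-2(x-y)\cdot\partial_t\gamma(u^*,t),
\]
and both belong to $\cL$. Next, $x-y$ is orthogonal to
$B(y,t)-\partial_t\gamma(u^*,t)$: if $y$ is an interior point, the first vector
is normal and the second tangent, and if $y$ is an endpoint, the second
vanishes. Thus $D_td_{i,j}^2=2(x-y)\cdot(B(x,t)-B(y,t))$, which proves the
bound.
\end{proof}

\subsection{Local calibrations}

\begin{definition}\label{def:local}
A \emph{local calibration} on $U$ consists of $A\in\cX(U;\R^{2\times(P-1)})$ and
a field $B\in\cY(U;\R^2)$ that transports the network, such that each pair
$i\neq j$ is of one of two kinds:
\begin{itemize}
\item \emph{present:} $d_{i,j}<r_0$ and $|Ae_{i,j}|^2=1-d_{i,j}^2$ on $U$, and
$Ae_{i,j}=\bar n_{i,j}$ on $\bar I_{i,j}\cap U$;
\item \emph{absent:} $d_{i,j}>0$ and $|Ae_{i,j}|<1$ on $U$.
\end{itemize}
\end{definition}

The absent pairs take care of themselves. Let $(x_0,t_0)$ be a point of the
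network. Let $\Pi\subset\R^{P-1}$ be the span of the $e_{k,l}$ for the two or
three phases that meet there, and let $\pr$ be the orthogonal projection onto
$\Pi$. If $i$ or $j$ is not one of these phases, then $d_{i,j}(x_0,t_0)>0$.
Affine independence also gives $e_{i,j}\notin\Pi$, so $|\pr e_{i,j}|<1$. By
continuity:
\begin{equation}\label{eq:absent}
\begin{gathered}
\text{if $A(x_0,t_0)=L\circ\pr$ with a linear isometry $L\colon\Pi\to\R^2$,}\\
\text{then all such pairs are absent on a neighborhood of $(x_0,t_0)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:edge}
Every point of an edge other than an endpoint has a neighborhood with a local
calibration.
\end{lemma}

\begin{proof}
If the edge belongs to $\bar I_{1,2}$, take
\[
A:=(1-d_{1,2}^2)^{1/2}\,\nabla s\otimes e_{1,2},\qquad
B:=-\partial_ts\,\nabla s .
\]
Then $A\in\cX$, $B\in\cY$ and $D_ts=0$. The pairs $(1,2)$ and $(2,1)$ are
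present, and all others are absent by \eqref{eq:absent}.
\end{proof}

\section{Gradient flow calibrations at a triple junction}\label{sec:junction}

Let $p(t)$ be a junction of the phases $1,2,3$, and fix $t_0\in[0,T]$. We work
in a neighborhood of $(p(t_0),t_0)$, which we shrink as needed. The index $a$
runs through the pairs $(1,2)$, $(2,3)$, $(3,1)$. The corresponding edge has
trace $\Gamma_a$ and signed distance $s_a$, and
$\nu_a(t):=\nabla s_a(p(t),t)$ is its normal at the junction.

\subsection{Interpolation between the three edges}

\begin{lemma}\label{lem:cone}
Suppose that three functions $f_a\in\cX$ have the same value and the same
gradient at $(p(t),t)$, for every $t$. Then there is $f\in\cX$ that, for each
$a$, equals $f_a$ on $\Gamma_a$ and near every point of $\Gamma_a$ other than
the junction. The same is true with $\cY$ in place of $\cX$.
\end{lemma}

\begin{proof}
The edges leave $p(t_0)$ in three different directions. Choose smooth
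$0$-homogeneous functions $\phi_a\geq0$ on $\R^2\setminus\{0\}$ with
$\sum_a\phi_a=1$, such that $\phi_a=1$ on an open cone around the direction of
the edge $a$. Close to $(p(t_0),t_0)$, this edge stays in the translate of that
cone to $p(t)$. We set
\[
f:=f_{1,2}+\sum_a\phi_a(x-p(t))\,(f_a-f_{1,2}),
\]
and only the regularity of each term $\phi g$ in the sum is in question. Let
$r:=|x-p(t)|$. For $k\leq2$ we have $|\nabla^k\phi|\leq Cr^{-k}$ and
$|\nabla^kg|\leq Cr^{2-k}$ a.e., so $|\nabla^k(\phi g)|\leq Cr^{2-k}$. If
$g\in\cX$, then $\partial_tg=-\dot p\cdot\nabla g=0$ at $(p(t),t)$, so
$|\nabla^k\partial_tg|\leq Cr^{1-k}$ for $k\leq1$. The function
$\partial_t(\phi g)=\phi\,\partial_tg-g\,\dot p\cdot\nabla\phi$ then obeys the
same two bounds. Thus $\phi g$ and the relevant first derivatives extend
continuously by zero to $r=0$, and they are uniformly Lipschitz in $x$.
\end{proof}

\subsection{The rotating triangle}

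\begin{proposition}\label{prop:junction}
The point $(p(t_0),t_0)$ has a neighborhood with a local calibration.
\end{proposition}

\begin{proof}
\emph{Step 1: The motion of the junction.}
We have $\sum_a\sigma_ae_a=0$, and $\sum_a\sigma_a\nu_a(t)=0$ by
\eqref{eq:herring}. Hence $e_a\mapsto\nu_a(t)$ extends to a linear map
$L_t\colon\Pi\to\R^2$. It preserves the side lengths of a non-degenerate
triangle, so it is an isometry. Since it is $C^1$ in $t$, there is a $C^1$
function $\beta$ with $\beta(t_0)=0$ and
\begin{equation}\label{eq:rot}
\nu_a(t)=R_{\beta(t)}\nu_a(t_0),\qquad\dot\nu_a=\dot\beta J\nu_a
\qquad\text{for all }a .
\end{equation}
Differentiating $s_a(p(t),t)=0$ and using \eqref{eq:s}, we also get
\begin{equation}\label{eq:pdot}
\dot p\cdot\nu_a=-\partial_ts_a=-\Delta s_a\qquad\text{at }(p(t),t).
\end{equation}
The right-hand side is $C^1$ in $t$ and the $\nu_a$ span the plane, so $\dot p$
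is $C^1$.

\emph{Step 2: The velocity field.}
We correct the rigid motion $W:=\dot p+\dot\beta J(x-p)$ by setting
\[
g_a:=\partial_ts_a+W\cdot\nabla s_a,\qquad B_a:=W-g_a\nabla s_a .
\]
Then $B_a\in\cY$ and $\partial_ts_a+B_a\cdot\nabla s_a=0$. At $(p(t),t)$ we have
$g_a=0$ by \eqref{eq:pdot}, and by \eqref{eq:rot}
\[
\nabla g_a=\big(\partial_t\nabla s_a+(\nabla^2s_a)\dot p\big)
+(\nabla W)^{\mathsf T}\nu_a=\dot\nu_a-\dot\beta J\nu_a=0 .
\]
So each $B_a$ has the value and the gradient of $W$ there.
Lemma~\ref{lem:cone} turns the $B_a$ into a field $B\in\cY$ that transports the
network.

\emph{Step 3: The side lengths.}
A quadratic form on the plane $\Pi$ may be prescribed freely, and is then
determined, on three pairwise non-parallel vectors. Let $M(x,t)$ be the
symmetric map on $\Pi$ with $e_a\cdot Me_a=d_a^2$ for all $a$. It is linear in
the $d_a^2$. Thus $M\in\cX$ by Lemma~\ref{lem:dist}, and $M$ and $\nabla M$
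vanish at $(p(t),t)$. Put
\[
G:=L_{t_0}(\Id-M)^{1/2}\in\cX,\qquad z_a:=Ge_a .
\]
Then $|z_a|^2=1-d_a^2$, and at $(p(t),t)$ we have $z_a=\nu_a(t_0)$ and
$\nabla z_a=0$.

\emph{Step 4: The angle.}
Let $\psi_a\in\cX$ be the small angle defined by
$\nabla s_a=R_{\psi_a}z_a/|z_a|$. At $(p(t),t)$ it equals $\beta(t)$, by
\eqref{eq:rot}. Differentiating its definition at this point gives
$\nabla^2s_a=J\nu_a\otimes\nabla\psi_a$, so that
$\nabla\psi_a=-(\dot p\cdot\nu_a)J\nu_a$ by \eqref{eq:s} and \eqref{eq:pdot}.
We adjust the normal derivative by setting
\[
\theta_a:=\psi_a+(\dot p\cdot J\nu_a)\,s_a ,
\]
which lies in $\cX$ because $\dot p$ and $\nu_a$ are $C^1$. At $(p(t),t)$,
\[
\theta_a=\beta(t),\qquad
\nabla\theta_a=-(\dot p\cdot\nu_a)J\nu_a+(\dot p\cdot J\nu_a)\nu_a=-J\dot p ,
\]
and neither depends on $a$. Lemma~\ref{lem:cone} provides $\theta\in\cX$ with
$\theta=\theta_a=\psi_a$ on $\Gamma_a$. We define
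\[
A:=R_\theta\,G\circ\pr .
\]
Then $Ae_a=R_\theta z_a$ has squared length $1-d_a^2$ and equals $\nabla s_a$ on
$\Gamma_a$. So the pairs among $1,2,3$ are present. All other pairs are absent
by \eqref{eq:absent}, since $A=L_{t_0}\circ\pr$ at $(p(t_0),t_0)$.
\end{proof}

\section{Gradient flow calibrations for a regular network}\label{sec:network}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
\emph{Step 1: Gluing.}
The space-time network is compact. By Lemma~\ref{lem:edge} and
Proposition~\ref{prop:junction}, it is covered by sets $U_1,\dots,U_N$ with
local calibrations $(A^\alpha,B^\alpha)$. On its complement $U_0$ we use
$(A^0,B^0)=(0,0)$, for which all pairs are absent. Take any smooth partition of
unity $\eta_0,\dots,\eta_N$ on $\R^2\times[0,T]$ with
$\supp\eta_\alpha\subset U_\alpha$, and with compact supports for $\alpha\geq1$.
Define
\[
\xi_i:=\sum_\alpha\eta_\alpha A^\alpha q_i\in\cX,\qquad
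B:=\sum_\alpha\eta_\alpha B^\alpha\in\cY .
\]
These fields have compact support. The field $B$ transports the network because
$D_ts=\sum_\alpha\eta_\alpha(\partial_ts+B^\alpha\cdot\nabla s)$.

Fix $i\neq j$, and abbreviate $d:=d_{i,j}$, $\xi^\alpha:=A^\alpha e_{i,j}$ and
$\xi:=\xi_{i,j}=\sum_\alpha\eta_\alpha\xi^\alpha$. The pair is present on every
$U_\alpha$ that meets $\bar I_{i,j}$, so $\xi=\bar n_{i,j}$ on $\bar I_{i,j}$.

\emph{Step 2: Proof of \eqref{eq:short} and \eqref{eq:length}.}
Expanding the squares shows that
\begin{equation}\label{eq:variance}
1-|\xi|^2=\sum_\alpha\eta_\alpha m_\alpha,\qquad
m_\alpha:=1-|\xi^\alpha|^2+|\xi^\alpha-\xi|^2 .
\end{equation}
We claim that
\begin{equation}\label{eq:m}
c\,d^2\leq m_\alpha\leq Cd^2\quad\text{and}\quad|D_tm_\alpha|\leq Cd^2
\qquad\text{on }\supp\eta_\alpha .
\end{equation}
If the pair is absent on $U_\alpha$, then on $\supp\eta_\alpha$ both $d$ and
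$m_\alpha$ are bounded away from zero, while $m_\alpha$ and $D_tm_\alpha$ are
bounded. If it is present, then $m_\alpha=d^2+|f|^2$, where
$f:=\xi^\alpha-\xi\in\cX(U_\alpha)$ vanishes on $\bar I_{i,j}$. By
\eqref{eq:tangent} and \eqref{eq:vanish} we have $|f|+|D_tf|\leq Cd$, and
$|D_td^2|\leq Cd^2$ by Lemma~\ref{lem:dist}. This proves \eqref{eq:m}.

Now \eqref{eq:variance} gives $1-|\xi|^2\geq c\,d^2$, and hence
\eqref{eq:short}. Applying $D_t$ to \eqref{eq:variance} gives \eqref{eq:length},
since the $D_t\eta_\alpha$ are bounded.

\emph{Step 3: Proof of \eqref{eq:transport} and \eqref{eq:mcf}.}
The expressions $D_t\xi+(\nabla B)^{\mathsf T}\xi$ and
$\nabla\cdot\xi+B\cdot\xi$ belong to $\cL$ and have compact support. By
\eqref{eq:vanish} and continuity, it suffices to show that they vanish at the
interior points of each edge $\Gamma$ of $\bar I_{i,j}$. We have $\xi=\nabla s$
on $\Gamma$, and $D_ts=0$ near such a point. Thus \eqref{eq:tangent} yields
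\[
D_t\xi+(\nabla B)^{\mathsf T}\xi
=D_t\nabla s+(\nabla B)^{\mathsf T}\nabla s=\nabla(D_ts)=0 .
\]
Since $|\xi|$ is maximal on $\Gamma$, we also have
$\nabla s\cdot(\nabla\xi)\nabla s=\frac12\nabla s\cdot\nabla|\xi|^2=0$ there.
The divergence of $\xi$ therefore equals its tangential divergence, which is
$\Delta s$. By \eqref{eq:s},
\[
\nabla\cdot\xi+B\cdot\xi=\Delta s-\partial_ts=0 .\qedhere
\]
\end{proof}

\section{Existence of transported weights}\label{sec:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
With $r_0$ from Lemma~\ref{lem:dist}, set
\[
\delta_i:=\min\Big\{r_0,\min_{j\neq i}d_{i,j}\Big\},\qquad
\vartheta_i:=(1-2\bar\chi_i)\,\delta_i\,e^{-|x|}.
\]
The signs are as required. The function $\delta_i$ is Lipschitz in $(x,t)$, and
$\bar\chi_i$ is locally constant where $\delta_i>0$. Hence
$(1-2\bar\chi_i)\delta_i$ is bounded and Lipschitz, and
$\vartheta_i\in W^{1,1}\cap W^{1,\infty}$. Almost everywhere, the derivative of
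a minimum of finitely many Lipschitz functions agrees with that of a function
attaining it. Lemma~\ref{lem:dist} thus gives $|D_t\delta_i|\leq C\delta_i$ a.e.
Together with $|D_te^{-|x|}|\leq|B|e^{-|x|}$, this shows
$|D_t\vartheta_i|\leq C|\vartheta_i|$.
\end{proof}

\end{document}
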